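\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}
\newtheorem*{TheoremRS}{Rival--Sands theorem for countable partial orders}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\sads}{\mathsf{SADS}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\rspo}{\mathsf{RSpo}}
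\newcommand{\rspocd}{\mathsf{RSpo}^{\mathsf{CD}}}
\newcommand{\cofrspo}{(0,\cof)\mbox{-}\rspo}
\newcommand{\cofrspocd}{(0,\cof)\mbox{-}\rspocd}
\newcommand{\ars}{\mathsf{ARS}}
\newcommand{\isig}[1]{\mathsf{I}\Sigma^0_{#1}}
\newcommand{\bsig}[1]{\mathsf{B}\Sigma^0_{#1}}
\newcommand{\ti}[1]{\mathsf{TI}(\Pi^0_2,\omega^{#1})}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ua}{{\uparrow}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\smf}{{}^\smallfrown}
\DeclareMathOperator{\Ch}{Ch}

\title{Transfinite induction and the cofinite Rival--Sands theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rival and Sands proved that every countably infinite partial order of finite width has an infinite chain $C$ such that each element is comparable with no member of $C$ or with cofinitely many. We determine the axiomatic strength of this theorem, for which the best previous upper bound was $\pica$. Over $\rca$, it is equivalent to the ascending/descending sequence principle $\ads$ plus transfinite induction along $\omega^\omega$ for $\Pi^0_2$ formulas. In particular, it does not follow from Ramsey's theorem for pairs and arbitrarily many colors. Its restriction to any fixed width $k \geq 2$ is equivalent to $\ads + \isig{2}$, and its extension to partial orders without infinite antichains is equivalent to $\aca$. We also show that the version with ``infinitely many'' in place of ``cofinitely many'' is equivalent, in width $2$, to the stable form of $\ads$. These results answer the four numbered questions of Fiori-Carones, Marcone, Shafer, and Sold\`a.
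\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics has sorted many consequences of Ramsey's theorem for pairs according to the sets that they produce and the induction that they imply. This article concerns a Ramsey-type theorem about chains for which both features can be measured exactly, and for which the amount of induction is unexpectedly large.

\begin{TheoremRS}[\cite{RS}]
Let $P$ be a countably infinite partial order of finite width. There is an infinite chain $C \subseteq P$ such that any $p \in P$ that is comparable with some member of $C$ is comparable with all but finitely many members of $C$.
\end{TheoremRS}

We call this the \emph{cofinite version} of the theorem. The \emph{infinitary version} asks only that such a $p$ be comparable with infinitely many members of $C$.

Fiori-Carones, Marcone, Shafer, and Sold\`a \cite{FMSS} analyzed the infinitary version over $\rca$. They proved that it is equivalent to $\ads + \isig{2}$, that its restriction to a fixed width $k \geq 3$ is equivalent to $\ads$, and that its restriction to unions of two chains is equivalent to the stable principle $\sads$. They also extended both versions to partial orders without infinite antichains, and they showed that the infinitary extension is equivalent to $\aca$. For the cofinite version they gave a proof from $\ads + \isig{2}$ in width $2$, and they showed that this case implies $\ads$. Already in width $3$, however, their only upper bound was $\pica$, and we know of no later improvement.

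We complete the classification. The following equivalences hold over $\rca$ (Theorems~\ref{thm-equivs} and~\ref{thm-FACequiv}). Numbered references to \cite{FMSS} follow the arXiv version.

\begin{itemize}
\item The cofinite version for arbitrary finite width is equivalent to $\ads + \ti{\omega}$, where $\ti{\omega}$ is transfinite induction along $\omega^\omega$ for $\Pi^0_2$ formulas.

\medskip

\item For each standard $k \geq 2$, the cofinite version for width $\leq k$ is equivalent to $\ads + \isig{2}$. This and the previous item answer \cite[Question~6.7]{FMSS}. The case $k=2$ answers \cite[Question~6.8]{FMSS} in the negative.

\medskip

\item The infinitary version for width $\leq 2$ is equivalent to $\sads$. This answers \cite[Question~6.9]{FMSS}.

\medskip

\item The cofinite version for partial orders without infinite antichains is equivalent to $\aca$. This answers \cite[Question~7.9]{FMSS}.
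\end{itemize}

Thus, in finite width, the cofinite version has the same $\omega$-models as $\ads$, and all of its additional strength is inductive. This additional strength is considerable. Ramsey's theorem for pairs and arbitrarily many colors proves the infinitary version, but it does not prove the cofinite version, even together with weak K\"onig's lemma (Corollary~\ref{cor-RT}). On the computational side, we show that a partial order without infinite antichains, together with any one ascending sequence in it, computes a chain as in the cofinite version (Theorem~\ref{thm-FAC}).

The proofs in $\pica$ in \cite{FMSS} form the set of all elements that lie below an ascending sequence and then take a maximal ideal of this set. We maximize over a much smaller family. Given a decomposition into $k$ chains, we describe ideals by simple regular expressions over a $k$-letter alphabet, which record the chains that are visited when one repeatedly passes from an ascending sequence to a sequence of counterexamples to it. These expressions have ranks below $\omega^{k+1}$, and a single application of the $\Sigma^0_2$ least element principle to ranks yields a maximal description. The counterexample sequences and ladders of \cite{FMSS} are the starting point for this argument. The expressions come from the theory of ideals of the subword order; see the beginning of Section~\ref{sec-patterns}.

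Section~\ref{sec-background} reviews the background and locates $\ti{\omega}$ among the familiar principles. Section~\ref{sec-principles} states the Rival--Sands principles and the results that we quote. Section~\ref{sec-patterns} proves the maximality principle for words. Sections~\ref{sec-forward} and~\ref{sec-reverse} contain the forward directions and the reversals for finite width. Section~\ref{sec-FAC} treats partial orders without infinite antichains.

\section{Reverse mathematics background}\label{sec-background}

We refer to \cite{SOSOA} for $\rca$, $\wkl$, $\aca$, and $\pica$, and to \cite{HP} for the induction schemes $\isig{n}$ and the bounding schemes $\bsig{n}$. Formulas may always have number and set parameters. By a \emph{$\Sigma^0_n$ class} we mean the extension of a $\Sigma^0_n$ formula, which need not exist as a set.

We use the following standard facts. $\rca$ proves $\bsig{1}$ and bounded comprehension for $\Sigma^0_1$ and $\Pi^0_1$ formulas. It also proves that every infinite $\Sigma^0_1$ class is the range of an injection. Over $\rca$, the scheme $\isig{2}$ is equivalent to the $\Sigma^0_2$ least element principle, to the $\Pi^0_2$ least element principle, and to bounded $\Sigma^0_2$ comprehension, and it implies $\bsig{2}$. In turn, $\bsig{2}$ is equivalent to the infinite pigeonhole principle, and it implies that $\Sigma^0_2$ formulas are closed under bounded quantification.

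Ascending and descending sequences are always infinite and strictly monotone. The principle $\ads$ says that every infinite linear order has an ascending or a descending sequence. The principle $\sads$ is its restriction to linear orders in which each element has finitely many predecessors or finitely many successors. Over $\rca$, $\ads$ implies $\bsig{2}$ \cite{HS}. We write $\rt^2_2$ and $\rt^2_{<\infty}$ for Ramsey's theorem for pairs with two colors and with arbitrarily many colors.

We represent $\omega^k$ by the set $\Nb^k$ of sequences of length $k$ under the lexicographic order $<_\lex$.

\begin{Definition}
A formula $\varphi$ is \emph{progressive} on $\Nb^k$ if, for every $\alpha \in \Nb^k$, $\varphi(\alpha)$ holds whenever $\varphi(\beta)$ holds for all $\beta <_\lex \alpha$.
\begin{itemize}
\item $\ti{k}$ states that every $\Pi^0_2$ formula that is progressive on $\Nb^k$ holds throughout $\Nb^k$.

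\medskip

\item $\ti{\omega}$ abbreviates $\forall k \, \ti{k}$.
\end{itemize}
\end{Definition}

Using a universal $\Pi^0_2$ formula, we regard $\ti{k}$ as a single formula with the free variable $k$. By contraposition, it says that every non-empty $\Sigma^0_2$ subclass of $\Nb^k$ has a $<_\lex$-least element. In particular, $\rca$ proves that $\ti{k}$ implies $\isig{2}$ for all $k \geq 1$. Since $\omega^\omega$ is the union of its initial segments $\omega^k$, the principle $\ti{\omega}$ is just $\Pi^0_2$ induction along $\omega^\omega$. It is the analog, one quantifier higher, of the well-foundedness of $\omega^\omega$, which has many equivalent forms \cite{SimpsonHBT, KY}. The next proposition collects standard facts; see \cite{Sommer} for a systematic study of such schemes.

\begin{Proposition}\label{prop-TI}
{\ }
\begin{enumerate}[(1)]
\item For each standard $k \geq 1$, $\ti{k}$ and $\isig{2}$ are equivalent over $\rca$.
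\item $\rca + \isig{3} \vdash \ti{\omega}$.
\item $\wkl + \rt^2_{<\infty} \nvdash \ti{\omega}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $X \subseteq \Nb^k$ be a non-empty $\Sigma^0_2$ class. Consider the statement that there is a least sequence among the initial segments of length $d$ of members of $X$. The $\Sigma^0_2$ least element principle takes us from $d$ to $d+1$ for any $d<k$. For standard $k$ we repeat this step $k$ times, which proves (1). The statement is $\Sigma^0_3$, so for arbitrary $k$ we may use $\isig{3}$, which proves (2).

For (3), we first use Gentzen's argument to derive the well-foundedness of $\omega^{\omega^\omega}$ from $\ti{\omega}$. Suppose that $f$ is a descending sequence in $\omega^{\omega^\omega}$. Let $\psi(\gamma)$ be the $\Pi^0_1$ formula $\forall n \, (f(n) \geq \gamma)$. For $\beta < \omega^\omega$, let $\varphi(\beta)$ be the $\Pi^0_2$ formula $\forall \gamma \, (\psi(\gamma) \to \psi(\gamma + \omega^\beta))$. Then $\varphi(0)$ holds because $f$ is descending. Suppose that $\beta > 0$ and that $\varphi$ holds below $\beta$. If $\psi(\gamma)$ holds, then $\Pi^0_1$ induction gives $\psi(\gamma + \omega^{\beta'} \cdot m)$ for all $\beta' < \beta$ and all $m$, and hence $\psi(\gamma + \omega^\beta)$. So $\varphi$ is progressive and therefore holds everywhere. As $\psi(0)$ holds, we obtain $f(0) \geq \omega^\beta$ for every $\beta < \omega^\omega$, which is impossible.

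It follows that $\rca + \ti{\omega}$ proves the totality of the Hardy function of index $\omega^{\omega^\omega}$. This $\Pi_2$ sentence is not provable in first-order $\mathsf{I}\Sigma_2$, and $\mathsf{B}\Sigma_3$ is $\Pi_4$-conservative over $\mathsf{I}\Sigma_2$ (see \cite[Chapter~IV]{HP}). Finally, Slaman and Yokoyama \cite{SY} proved that $\wkl + \rt^2_{<\infty}$ is $\Pi^1_1$-conservative over $\rca + \bsig{3}$, whose first-order part is $\mathsf{B}\Sigma_3$.
\end{proof}

\section{The Rival--Sands principles}\label{sec-principles}

Let $(P,<_P)$ be a partial order. We write $p \mid_P q$ if $p$ and $q$ are incomparable, and we put $p\ua = \{q \in P : p \leq_P q\}$. The words ``above'' and ``below'' refer to $\leq_P$. The \emph{incomparability graph} on a subclass of $P$ joins $p$ and $q$ when $p \mid_P q$. The order $P$ has \emph{width $\leq k$} if it has no antichain of size $k+1$. It is \emph{$k$-chain decomposable} if there is a sequence of chains $C_0, \dots, C_{k-1}$ with union $P$.

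\begin{Definition}[\cite{FMSS}]
An infinite chain $C \subseteq P$ is \emph{$(0,\infty)$-homogeneous} if every $p \in P$ that is comparable with some member of $C$ is comparable with infinitely many members. It is \emph{$(0,\cof)$-homogeneous} if every such $p$ is comparable with cofinitely many members.
\begin{itemize}
\item $\rspo_k$ and $\cofrspo_k$ assert that every infinite partial order of width $\leq k$ has, respectively, a $(0,\infty)$-homogeneous chain and a $(0,\cof)$-homogeneous chain.

\medskip

\item $\rspocd_k$ and $\cofrspocd_k$ are their restrictions to $k$-chain decomposable partial orders.

\medskip

\item The subscript $<\!\infty$ indicates universal quantification over $k$.
\end{itemize}
\end{Definition}

We quote the following results. The first is a formalization of a theorem of Kierstead \cite{Kierstead}.

\begin{Theorem}[{\cite[Theorem~3.5, Proposition~3.8, Theorem~6.6, Lemma~6.4, Theorem~7.8]{FMSS}}]\label{thm-known}
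$\rca$ proves the following.
\begin{enumerate}[(1)]
\item\label{it-Kierstead} For every $k$, every partial order of width $\leq k$ is $5^k$-chain decomposable.
\item\label{it-CC} Every infinite partial order of width $\leq 2$ has an infinite chain.
\item\label{it-SADS} $\rspocd_2$ is equivalent to $\sads$.
\item\label{it-ADS} $\cofrspocd_2$ implies $\ads$.
\item\label{it-ACA} If every infinite partial order without infinite antichains has a $(0,\infty)$-homogeneous chain, then $\aca$ holds.
\end{enumerate}
\end{Theorem}

Call an ascending sequence $B = \la b_n : n \in \Nb \ra$ \emph{homogeneous} if every $p \in P$ that is comparable with some term of $B$ is comparable with all but finitely many terms. In $\rca$, such a sequence yields a $(0,\cof)$-homogeneous chain: pass to a subsequence that is also increasing in the order of $\Nb$, and take its range. An element that is below one term of $B$ is below all later terms. Consequently, the \emph{tail} $B_{\geq n} = \la b_\ell : \ell \geq n \ra$ is homogeneous if and only if
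\begin{equation}\label{eq-hom}
\text{every $p \geq_P b_n$ is below some term of $B$ or above every term of $B$.}
\end{equation}

It is useful to isolate the part of the cofinite theorem that remains after $\ads$ has been applied.

\begin{Definition}
$\ars_k$ is the statement ``Every $k$-chain decomposable partial order that has an ascending sequence has a homogeneous ascending sequence.''
\end{Definition}

We obtain our ascending sequences from the following observation.

\begin{Lemma}\label{lem-cofinal}
The following is provable in $\rca$. Let $D \subseteq P$ be a non-empty $\Sigma^0_1$ class in which any two elements have a strict upper bound. Then there is an ascending sequence $B$ in $D$ such that every member of $D$ is below a term of $B$. Moreover, $B$ is recursive in the partial order and the parameters of $D$.
\end{Lemma}

\begin{proof}
List $D$ as $d_0, d_1, \dots$. Put $b_0 = d_0$, and let $b_{n+1}$ be the first listed element that is strictly above both $b_n$ and $d_{n+1}$.
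\end{proof}

\section{Maximal patterns of words}\label{sec-patterns}

This section does not mention the partial order $P$. The patterns below are a variant of the products that describe the ideals of the subword order \cite{ACBJ, GHKNS}. Splitting such a product by forbidding a subword, and ranking products by ordinals, are also familiar; see \cite{GHKNS, BFG} and compare \cite{SimpsonHBT}. Repeated refinement of a finite union of ideals is used in a different setting in \cite{LS}. What we need is Theorem~\ref{thm-maximal}, which finds one maximal pattern with very little induction. We give all the proofs.

Fix $k$, and identify it with the alphabet $\{0, \dots, k-1\}$. For $S \subseteq k$, let $S^*$ be the set of finite words over $S$, including the empty word $\epsilon$. For words $u$ and $v$, write $u \sqsubseteq v$ if there is a non-decreasing map $h$ from the positions of $u$ to the positions of $v$ such that $u(i) = v(h(i))$ for all $i$. This is the subword order with consecutive repetitions of a letter ignored. It is a quasi-order, and it is compatible with concatenation.

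\begin{Definition}
A \emph{pattern} is a finite, possibly empty, sequence $\pi = \la S_0, \dots, S_{n-1} \ra$ of subsets of $k$. Its \emph{language} is
\[
L(\pi) = S_0^* S_1^* \cdots S_{n-1}^*.
\]
Its \emph{rank} is $\la c_k, c_{k-1}, \dots, c_0 \ra \in \Nb^{k+1}$, where $c_d$ is the number of $i<n$ with $|S_i| = d$. Ranks are compared lexicographically.
\end{Definition}

The relation $w \in L(\pi)$ is primitive recursive, so the relation $L(\pi) \subseteq L(\rho)$ is $\Pi^0_1$. Each $L(\pi)$ contains $\epsilon$ and is closed downward under $\sqsubseteq$. Moreover, any finitely many words of $L(\pi)$ have a common $\sqsubseteq$-upper bound in $L(\pi)$. To obtain one, factor each word according to $\pi$, and concatenate first all the factors for $S_0$, then all the factors for $S_1$, and so on.

\begin{Lemma}\label{lem-split}
The following is provable in $\rca$. From a pattern $\rho$ and a word $w \in L(\rho)$ one can compute a finite set $\Ch(\rho,w)$ of patterns with these properties.
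\begin{enumerate}[(1)]
\item Every member of $\Ch(\rho,w)$ has smaller rank than $\rho$.
\item If $\pi$ is a pattern with $L(\pi) \subseteq L(\rho)$ and $w \notin L(\pi)$, then $L(\pi) \subseteq L(\rho')$ for some $\rho' \in \Ch(\rho,w)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\rho = \la S_0, \dots, S_{n-1} \ra$, and take the first factorization $w = w_0 \cdots w_{n-1}$ with $w_i \in S_i^*$. For $i<n$, write $w_i = j_1 \cdots j_r$, and let $\rho_i$ be the result of replacing the entry $S_i$ of $\rho$ by the $r$ entries
\[
S_i \setminus \{j_1\}, \quad \dots, \quad S_i \setminus \{j_r\}.
\]
Put $\Ch(\rho,w) = \{\rho_i : i<n\}$. The new entries are proper subsets of $S_i$, so (1) holds.

We claim that if $v \in L(\rho)$ and $w \not\sqsubseteq v$, then $v \in L(\rho_i)$ for some $i<n$. Factor $v = v_0 \cdots v_{n-1}$ according to $\rho$. There is an $i$ with $w_i \not\sqsubseteq v_i$. Write $w_i = j_1 \cdots j_r$. Put $t_0 = 0$, and let $t_q$ be the first position of $v_i$ that is $\geq t_{q-1}$ and carries the letter $j_q$. Since $w_i \not\sqsubseteq v_i$, there is a first $\ell \leq r$ for which $t_\ell$ does not exist. Cut $v_i$ just before each of the positions $t_1, \dots, t_{\ell-1}$. This writes $v_i$ as a concatenation of $\ell$ possibly empty words, of which the $q$th omits $j_q$. Hence $v \in L(\rho_i)$.

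Now let $\pi$ be as in (2), and suppose that the conclusion fails. By $\bsig{1}$, choose for each $i<n$ a word in $L(\pi) \setminus L(\rho_i)$. Let $v \in L(\pi)$ be an upper bound for these words. Then $v$ lies in $L(\rho)$ but, by downward closure, in no $L(\rho_i)$. The claim gives $w \sqsubseteq v$. Thus $w \in L(\pi)$, a contradiction.
\end{proof}

\begin{Definition}
Let $\theta(m,w,w')$ be a $\Sigma^0_1$ formula. A pattern $\pi$ is \emph{supported} (by $\theta$) if
\[
\forall m \; \forall w \in L(\pi) \; \exists w' \in L(\pi) \; \theta(m,w,w').
\]
An \emph{obstruction} to $\pi$ is a pair $\la m,w \ra$ with $w \in L(\pi)$ such that $\neg\theta(m,w,w')$ for all $w' \in L(\pi)$.
\end{Definition}

Being an obstruction is a $\Pi^0_1$ property, and a pattern is supported exactly when it has no obstruction.

\begin{Theorem}\label{thm-maximal}
The following is provable in $\rca$ for each $\Sigma^0_1$ formula $\theta$. Assume $\ti{k+1}$, and suppose that some pattern over $k$ is supported. Then there is a supported pattern $\pi$ such that $L(\pi') = L(\pi)$ for every supported pattern $\pi'$ with $L(\pi) \subseteq L(\pi')$.
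\end{Theorem}

\begin{proof}
Recall that the assumption provides $\isig{2}$. Define a \emph{sieve} to be a finite sequence $\la F_0, \dots, F_t \ra$ of finite sets of patterns with two properties. First, $F_0$ consists of the single pattern whose only entry is the whole alphabet. Second, for every $s<t$ and every $\rho \in F_s$, at least one of the following holds:
\begin{enumerate}[(a)]
\item $L(\rho) \subseteq L(\rho')$ for some $\rho' \in F_{s+1}$;
\item there is an obstruction $\la m,w \ra$ to $\rho$ with $\Ch(\rho,w) \subseteq F_{s+1}$.
\end{enumerate}
By $\bsig{2}$, being a sieve is a $\Sigma^0_2$ property.

\begin{Claim}
If $\la F_0, \dots, F_t \ra$ is a sieve and $\pi$ is supported, then $L(\pi) \subseteq L(\rho)$ for some $\rho \in F_t$.
\end{Claim}

\begin{proof}[Proof of Claim]
Fix $\pi$. We show by $\Sigma^0_2$ induction on $s \leq t$ that $L(\pi) \subseteq L(\rho)$ for some $\rho \in F_s$. This is clear for $s=0$. Suppose that $s<t$ and that $\rho \in F_s$ is such a pattern. If (a) holds for $\rho$, then we are done. Otherwise let $\la m,w \ra$ be as in (b). If $w$ were in $L(\pi)$, then $\theta(m,w,w')$ would hold for some $w' \in L(\pi) \subseteq L(\rho)$, contrary to the definition of an obstruction. So $w \notin L(\pi)$, and Lemma~\ref{lem-split} gives the required member of $F_{s+1}$.
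\end{proof}

In particular, the last set of a sieve is never empty. Define the \emph{value} of a sieve to be the greatest rank of a pattern in its last set. The values of sieves form a $\Sigma^0_2$ class, which is non-empty because $\la F_0 \ra$ is a sieve. By $\ti{k+1}$, there is a sieve $\la F_0, \dots, F_t \ra$ of least value.

By bounded $\Pi^0_1$ comprehension, inclusion of languages exists as a relation on $F_t$. Let $G$ be the set of those members of $F_t$ whose languages are maximal among the languages of members of $F_t$. The language of every member of $F_t$ is contained in the language of a member of $G$.

Suppose that no member of $G$ is supported. Using $\bsig{2}$ and bounded $\Pi^0_1$ comprehension, choose an obstruction $\la m_\rho, w_\rho \ra$ to each $\rho \in G$. Put $F' = \bigcup_{\rho \in G} \Ch(\rho,w_\rho)$. Then $\la F_0, \dots, F_t, G, F' \ra$ is a sieve. It has smaller value by Lemma~\ref{lem-split}, which is a contradiction.

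Therefore some $\pi \in G$ is supported. If $\pi'$ is supported and $L(\pi) \subseteq L(\pi')$, then the Claim gives a $\rho \in F_t$ with $L(\pi) \subseteq L(\pi') \subseteq L(\rho)$. These three languages are equal because $\pi \in G$.
\end{proof}

\section{Proofs of \texorpdfstring{$\cofrspo_{<\infty}$, $\cofrspo_k$, and $\rspo_2$}{the Rival-Sands principles}}\label{sec-forward}

In this section we establish the following.
\begin{itemize}
\item $\rca + \ads + \ti{\omega} \vdash \cofrspo_{<\infty}$ (Theorem~\ref{thm-forward}).

\medskip

\item $\rca + \ads + \isig{2} \vdash \cofrspo_k$ for each standard $k$ (Theorem~\ref{thm-forward}).

\medskip

\item $\rca + \sads \vdash \rspo_2$ (Theorem~\ref{thm-width2}).
\end{itemize}

Let $P$ be a partial order with chain decomposition $C_0, \dots, C_{k-1}$, and let $A = \la a_n : n \in \Nb \ra$ be an ascending sequence in $P$. We attach two classes to each number and each word.

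\begin{Definition}\label{def-UD}
Let $m \in \Nb$, and let $w = j_1 \cdots j_r$ be a word over $k$.
\begin{itemize}
\item $U(m,w)$ consists of the $z \in P$ for which there is a sequence
\[
a_m <_P x_0 \leq_P x_1 \leq_P \cdots \leq_P x_r \leq_P z
\]
with $x_i \in C_{j_i}$ for $1 \leq i \leq r$.

\medskip

\item $D(m,w)$ consists of the $z \in P$ for which there is a sequence $y_0, \dots, y_r$ with $y_0 = a_m$ and $y_r = z$, such that $y_i \in C_{j_i}$ and $y_{i-1} \nleq_P y_i$ for $1 \leq i \leq r$.
\end{itemize}
\end{Definition}

Both classes are $\Sigma^0_1$, uniformly in $m$ and $w$, and $U(m,w)$ is closed upward.

\begin{Lemma}\label{lem-UD}
The following is provable in $\rca$.
\begin{enumerate}[(1)]
\item If $m \leq m'$ and $w \sqsubseteq w'$, then $U(m',w') \subseteq U(m,w)$.
\item Every member of $D(m,w)$ is strictly below every member of $U(m,w)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
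For (1), let $h$ witness $w \sqsubseteq w'$, with positions numbered from $1$. If $x_0, x_1, \dots$ witnesses that $z \in U(m',w')$, then $x_0, x_{h(1)}, x_{h(2)}, \dots$ witnesses that $z \in U(m,w)$.

For (2), take sequences $x_0, \dots, x_r$ and $y_0, \dots, y_r$ as in Definition~\ref{def-UD}. We show by induction that $y_i <_P x_i$. This holds for $i=0$. For $i \geq 1$, the elements $x_i$ and $y_i$ lie in the same chain. If $x_i \leq_P y_i$, then $y_{i-1} <_P x_{i-1} \leq_P x_i \leq_P y_i$, which contradicts $y_{i-1} \nleq_P y_i$. So $y_i <_P x_i$.
\end{proof}

\begin{Theorem}\label{thm-ARS}
$\rca \vdash \forall k \, \bigl(\ti{k+1} \to \ars_k\bigr)$.
\end{Theorem}

\begin{proof}
Let $P$, $C_0, \dots, C_{k-1}$, and $A$ be as above. Let $\theta(m,w,w')$ be the $\Sigma^0_1$ formula
\[
\exists m' \, \exists z \, \bigl(z \in U(m,w) \wedge z \in D(m',w')\bigr).
\]
The empty pattern is supported, because its language is $\{\epsilon\}$ and $a_{m+1} \in U(m,\epsilon) \cap D(m+1,\epsilon)$ for all $m$. Let $\pi$ be a maximal supported pattern as in Theorem~\ref{thm-maximal}, and consider the $\Sigma^0_1$ class
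\[
D = \bigcup \bigl\{D(m,w) : m \in \Nb \text{ and } w \in L(\pi)\bigr\}.
\]
It contains every $a_m$. That $\pi$ is supported means precisely that $D$ meets $U(m,w)$ for every $m$ and every $w \in L(\pi)$.

Any two members of $D$ have a strict upper bound in $D$. Indeed, let $z_i \in D(m_i,w_i)$ with $w_i \in L(\pi)$ for $i<2$. Let $m = \max\{m_0,m_1\}$, let $w \in L(\pi)$ be an upper bound for $w_0$ and $w_1$, and pick $z \in D \cap U(m,w)$. By Lemma~\ref{lem-UD}, $z \in U(m_i,w_i)$, and hence $z_i <_P z$, for both $i$. So Lemma~\ref{lem-cofinal} gives an ascending sequence $B = \la b_n : n \in \Nb \ra$ that is cofinal in $D$. We show that a tail of $B$ is homogeneous.

Call $j<k$ \emph{active} if
\[
\forall n \; \exists y \in C_j \; \exists \ell \; (b_n \leq_P y \wedge b_\ell \nleq_P y).
\]

\begin{Claim}
Let $j$ be active. Then every $y \in C_j$ is below some term of $B$ or above every term of $B$.
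\end{Claim}

\begin{proof}[Proof of Claim]
Each $b_\ell$ lies in $D(m',w')$ for some $m'$ and some $w' \in L(\pi)$. The definition of these classes therefore gives the following.
\begin{itemize}
\item[$(\ast)$] If $y \in C_j$ is not above every term of $B$, then $y \in D(m',w'j)$ for some $m'$ and some $w' \in L(\pi)$.
\end{itemize}

Let $\pi'$ be $\pi$ followed by the entry $\{j\}$. We check that $\pi'$ is supported. Consider $m$ and a word of $L(\pi')$, which has the form $wj^r$ with $w \in L(\pi)$ and $r \geq 0$. The class $U(m,w)$ meets $D$ and is closed upward, so it contains some $b_n$. As $j$ is active, there is a $y \in C_j$ that is above $b_n$ but not above every term of $B$. Then $y \in U(m,wj^r)$. By $(\ast)$, also $y \in D(m',w'j)$ for some $m'$ and some word $w'j \in L(\pi')$. Thus $\pi'$ is supported.

Since $L(\pi) \subseteq L(\pi')$, the maximality of $\pi$ gives $L(\pi') = L(\pi)$. Now $(\ast)$ shows that every $y \in C_j$ that is not above every term of $B$ belongs to $D$. Such a $y$ is below some term of $B$.
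\end{proof}

By bounded $\Sigma^0_2$ comprehension, the inactive $j<k$ form a finite set. For each inactive $j$ there is an $n$ with the $\Pi^0_1$ property that every $y \in C_j$ above $b_n$ is above all terms of $B$. By $\bsig{2}$, one $n$ works for all inactive $j$. Together with the Claim, this shows that \eqref{eq-hom} holds for this $n$. So $B_{\geq n}$ is homogeneous.
\end{proof}

\begin{Theorem}\label{thm-forward}
{\ }
\begin{enumerate}[(1)]
\item $\rca + \ads + \ti{\omega} \vdash \cofrspo_{<\infty}$.
\item For each standard $k$, $\rca + \ads + \isig{2} \vdash \cofrspo_k$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $P$ be an infinite partial order of width $\leq k$. Decompose $P$ into $5^k$ chains by Theorem~\ref{thm-known}\ref{it-Kierstead}. One of the chains is infinite by $\bsig{2}$, and it has an ascending or a descending sequence by $\ads$. Reversing the order does not change comparability, so we may assume that the sequence is ascending. We have $\ti{5^k+1}$, by hypothesis in (1) and by Proposition~\ref{prop-TI} in (2). Theorem~\ref{thm-ARS} gives a homogeneous ascending sequence, and hence a $(0,\cof)$-homogeneous chain.
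\end{proof}

We turn to the infinitary version in width $2$. The difficulty here is that $\rca$ cannot decompose such an order into two chains. It can, however, decompose any one component of the incomparability graph, and one component is enough.

\begin{Theorem}\label{thm-width2}
$\rca + \sads \vdash \rspo_2$.
\end{Theorem}

\begin{proof}
Let $P$ be an infinite partial order of width $\leq 2$. If each element is incomparable with only finitely many elements, then every infinite chain is $(0,\infty)$-homogeneous, and such a chain exists by Theorem~\ref{thm-known}\ref{it-CC}. So assume that some $p$ is incomparable with infinitely many elements. The component $K$ of $p$ in the incomparability graph on $P$ is then an infinite $\Sigma^0_1$ class. Let $e \colon \Nb \to P$ be an injection with range $K$, and order $\Nb$ by setting $n <_Q n'$ if and only if $e(n) <_P e(n')$. Call the resulting partial order $Q$.

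The incomparability graph has no closed walk of odd length. Indeed, the finitely many vertices of a closed walk can be partitioned into two chains by the finite Dilworth theorem, which is provable in $\rca$, and each step of the walk changes chains. Color $n$ by the parity of the length of the first walk from $p$ to $e(n)$ that we find. Two incomparable elements of the same color would yield a closed walk of odd length. So $Q$ is $2$-chain decomposable, and by Theorem~\ref{thm-known}\ref{it-SADS} it has a $(0,\infty)$-homogeneous chain $H$.

Every element of $P \setminus K$ is comparable with every element of $K$. Hence any element of $P$ that is comparable with a member of the $\Sigma^0_1$ class $e[H]$ is comparable with infinitely many members. It remains to replace $e[H]$ by a set. Let $q_0, q_1, \dots$ list $P$ with each element appearing infinitely often. Define $c_0 < c_1 < \cdots$ in $e[H]$, increasing in the order of $\Nb$, as follows. Start with any $c_0 \in e[H]$. Let $c_{n+1}$ be the first member of $e[H]$ found that is larger than $c_n$ and, if $q_n$ is comparable with one of $c_0, \dots, c_n$, is also comparable with $q_n$. Each search succeeds. The set $\{c_n : n \in \Nb\}$ exists, and by construction it is a $(0,\infty)$-homogeneous chain for $P$.
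\end{proof}

\section{Reversals and equivalences}\label{sec-reverse}

One construction gives both of the reversals that we need:
\begin{itemize}
\item $\rca + \cofrspocd_2 \vdash \isig{2}$;

\medskip

\item $\rca + \cofrspocd_{<\infty} \vdash \ti{\omega}$.
\end{itemize}

Given a progressive formula $\varphi$ on $\Nb^k$, we build a partial order with one column for each $\alpha \in \Nb^k$. The column is infinite if $\varphi$ holds up to and including $\alpha$, and it then destroys the homogeneity of every chain that converges to $\alpha$ from below. Coding $\Pi^0_2$ facts by the infinitude of columns is as in \cite[Lemma~6.3]{FMSS}. The point of our ordering is that finitely many chains suffice for $\omega^k$ columns. We write $\bar{0}$ for a possibly empty string of zeros whose length is determined by the context.

\begin{Construction}\label{const}
Work in $\rca$. Let $k \geq 1$, and let $\varphi(\alpha) \equiv \forall u \, \exists v \, \psi(\alpha,u,v)$ be progressive on $\Nb^k$, where $\psi$ is $\Sigma^0_0$. Let $\#\alpha$ be the number that codes $\alpha$. Say that $t$ \emph{verifies} $\la \alpha,s \ra$ if $t \geq s$ and
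\[
\text{for all $\beta \leq_\lex \alpha$ with $\#\beta \leq s$ and all $u \leq s$, there is a $v \leq t$ with $\psi(\beta,u,v)$.}
\]
Let $P \subseteq \Nb^{k+1}$ be the set of all $\alpha \smf t$ such that, for some $s$ with $\#\alpha \leq s \leq t$, the number $t$ is the least one that verifies $\la \alpha,s \ra$. \emph{Column $\alpha$} consists of the members of $P$ of the form $\alpha \smf t$.

For $x = \alpha \smf t \in P$, define $x^- \in \Nb^{k+1}$ as follows. If $\alpha = \bar{0}$, then $x^- = \bar{0}$. Otherwise write $\alpha = \sigma \smf (i+1) \smf \bar{0}$, and put
\[
x^- = \sigma \smf i \smf t \smf \bar{0}.
\]
Finally, set $y <_P x$ if either $y <_\lex x^-$, or $y$ and $x$ are in the same column and $y <_\lex x$.
\end{Construction}

For $k=1$, this places column $n$ entirely below column $n+2$, and it places $\la n,s \ra$ below $\la n+1,t \ra$ exactly when $s<t$.

\begin{Lemma}\label{lem-const}
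$\rca$ proves the following about Construction~\ref{const}.
\begin{enumerate}[(1)]
\item If $\varphi(\beta)$ holds for all $\beta \leq_\lex \alpha$, then column $\alpha$ is infinite. In particular, column $\bar{0}$ is infinite.
\item If the union of the columns $\alpha \geq_\lex \beta$ is infinite, then $\varphi(\beta)$ holds.
\item $(P,<_P)$ is a $2k$-chain decomposable partial order, and $y <_P x$ implies $y <_\lex x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Under the hypothesis of (1), $\bsig{1}$ shows that every pair $\la \alpha,s \ra$ is verified by some $t$, and necessarily $t \geq s$. So column $\alpha$ is infinite. Note that $\varphi(\bar{0})$ holds by progressiveness.

For (2), suppose that $\forall v \, \neg\psi(\beta,u,v)$, and let $s_0 = \max\{u, \#\beta\}$. No pair $\la \alpha,s \ra$ with $\alpha \geq_\lex \beta$ and $s \geq s_0$ is verified. Hence every element of the union arises from a pair $\la \alpha,s \ra$ with $\#\alpha \leq s < s_0$. Each pair contributes at most one element, so the union is finite.

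For (3), we have $x^- \leq_\lex x$, so $y <_P x$ implies $y <_\lex x$. Also, if $y <_\lex x$ are in the same column, then $y^- \leq_\lex x^-$. Suppose that $z <_P y <_P x$. If $y <_\lex x^-$, then $z <_\lex x^-$. Otherwise $y$ and $x$ are in the same column, and either $z <_\lex y^- \leq_\lex x^-$ or $z$ is in that column too. In all cases $z <_P x$. So $<_P$ is a partial order.

For $d<k$ and $e<2$, let $C_{d,e}$ be the union of the columns $\sigma \smf n \smf \bar{0}$ with $|\sigma| = d$, $n>0$, and $n \equiv e \pmod 2$. Add column $\bar{0}$ to $C_{0,0}$, regarding it as the case $n=0$. These $2k$ sets cover $P$, and each column is a chain. Suppose that $y,x \in C_{d,e}$ lie in columns $\sigma \smf n \smf \bar{0} <_\lex \sigma' \smf n' \smf \bar{0}$, respectively. Then either $\sigma <_\lex \sigma'$, or $\sigma = \sigma'$ and $n < n'-1$. In both cases $y <_\lex x^-$. So $C_{d,e}$ is a chain.
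\end{proof}

Let $H \subseteq \Nb^{k+1}$. Call a sequence $\tau$ of length $d \leq k$ a \emph{limit node} of $H$ if the entries $x(d)$, for $x \in H$ extending $\tau$, are unbounded. Here entries are numbered from $0$.

\begin{Lemma}\label{lem-node}
$\rca + \isig{2}$ proves that, for every $k$, every infinite $H \subseteq \Nb^{k+1}$ has a limit node. For $k=1$, $\rca + \bsig{2}$ suffices.
\end{Lemma}

\begin{proof}
By $\bsig{2}$, there is a $d \leq k$ such that $x(d)$ is unbounded on $H$. Take the least such $d$, using the $\Pi^0_2$ least element principle in general and a distinction of cases when $k=1$. By $\bsig{2}$, the first $d$ entries have a common bound on $H$. So members of $H$ have only finitely many initial segments of length $d$. If none of these were a limit node, then $\bsig{2}$ would give a bound for $x(d)$ on $H$.
\end{proof}

\begin{Lemma}\label{lem-reversal}
The following is provable in $\rca$. Let $P$ be as in Construction~\ref{const}. If $P$ has a $(0,\cof)$-homogeneous chain $H$ that has a limit node, then $\varphi$ holds throughout $\Nb^k$.
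\end{Lemma}

\begin{proof}
Let $\tau$ be a limit node of $H$, and let $d = |\tau|$. If $d=0$, then first entries are unbounded on $H$, and Lemma~\ref{lem-const}(2) gives $\varphi(\beta)$ for every $\beta$. We show that $d \geq 1$ is impossible.

Suppose that $\tau = \sigma \smf i$, and let $\alpha = \sigma \smf (i+1) \smf \bar{0} \in \Nb^k$. Consider any $\beta <_\lex \alpha$. Its initial segment of length $d$ is $\leq_\lex \tau$. Hence every $x \in H$ that extends $\tau$ and has sufficiently large $x(d)$ lies in a column $\geq_\lex \beta$. There are infinitely many such $x$, so $\varphi(\beta)$ holds by Lemma~\ref{lem-const}(2). By progressiveness $\varphi(\alpha)$ holds as well, and so column $\alpha$ is infinite by Lemma~\ref{lem-const}(1).

Choose an $x_0 \in H$ that extends $\tau$, and choose $p = \alpha \smf t \in P$ with $t > x_0(d)$. Then $p^- = \tau \smf t \smf \bar{0}$, so $x_0 <_P p$. On the other hand, let $x \in H$ extend $\tau$ and satisfy $x(d) > t$. Then $p^- <_\lex x <_\lex p$, and $x$ is not in column $\alpha$. Thus $x \mid_P p$. There are infinitely many such $x$, which contradicts the $(0,\cof)$-homogeneity of $H$.
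\end{proof}

We can now state the classification for finite width.

\begin{Theorem}\label{thm-equivs}
Within each item, the listed principles are equivalent over $\rca$.
\begin{enumerate}[(1)]
\item $\cofrspo_{<\infty}$, $\cofrspocd_{<\infty}$, and $\ads + \ti{\omega}$.

\medskip

\item $\cofrspo_k$, $\cofrspocd_k$, and $\ads + \isig{2}$, for each standard $k \geq 2$.

\medskip

\item $\rspo_2$, $\rspocd_2$, and $\sads$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In each item, the first principle implies the second because a union of $k$ chains has width $\leq k$. The third implies the first by Theorems~\ref{thm-forward} and~\ref{thm-width2}. Item (3) is then completed by Theorem~\ref{thm-known}\ref{it-SADS}.

For (2), assume $\cofrspocd_2$. Theorem~\ref{thm-known}\ref{it-ADS} gives $\ads$ and hence $\bsig{2}$. Apply Construction~\ref{const} with $k=1$ to a progressive $\Pi^0_2$ formula $\varphi$. The resulting order is infinite and $2$-chain decomposable, so it has a $(0,\cof)$-homogeneous chain. By Lemmas~\ref{lem-node} and~\ref{lem-reversal}, $\varphi$ holds everywhere. This proves $\ti{1}$, that is, $\isig{2}$.

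For (1), assume $\cofrspocd_{<\infty}$. By (2) we have $\ads + \isig{2}$, so Lemma~\ref{lem-node} is available for every $k$. The same argument, using $\cofrspocd_{2k}$, now proves $\ti{k}$ for every $k \geq 1$.
\end{proof}

The two summands in items (1) and (2) correspond to the two steps of the proof. Finding some monotone sequence is $\ads$, and improving it to a homogeneous one is exactly the induction principle.

\begin{Corollary}
Over $\rca$, $\forall k \, \ars_k$ is equivalent to $\ti{\omega}$, and $\ars_k$ is equivalent to $\isig{2}$ for each standard $k \geq 2$.
\end{Corollary}

\begin{proof}
The induction principles imply the $\ars$ principles by Theorem~\ref{thm-ARS} and Proposition~\ref{prop-TI}. For the converses, note that column $\bar{0}$ provides an ascending sequence in Construction~\ref{const}. So we may repeat the preceding proof, provided that we avoid $\bsig{2}$ when $k=1$. In that case the chain $H$ is the range of an ascending sequence in $\Nb^2$. Its first entries are non-decreasing, so $\rca$ proves that they are unbounded or eventually constant. Either way, $H$ has a limit node.
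\end{proof}

\begin{Corollary}\label{cor-RT}
{\ }
\begin{enumerate}[(1)]
\item $\wkl + \rt^2_{<\infty} \nvdash \cofrspo_{<\infty}$.
\item $\rca + \rt^2_2 \nvdash \cofrspocd_2$.
\item An $\omega$-model of $\rca$ satisfies $\cofrspo_{<\infty}$ if and only if it satisfies $\ads$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm-equivs}. Item (1) follows from Proposition~\ref{prop-TI}(3). Item (2) follows from the theorem of Chong, Slaman, and Yang \cite{CSY} that $\rca + \rt^2_2 \nvdash \isig{2}$. Item (3) holds because every $\omega$-model satisfies $\ti{\omega}$.
\end{proof}

Theorem~\ref{thm-equivs} suggests a conservation problem, which we have not addressed.

\begin{Question}
Is $\rca + \cofrspo_{<\infty}$ a $\Pi^1_1$-conservative extension of $\rca + \ti{\omega}$?
\end{Question}

\section{Partial orders without infinite antichains}\label{sec-FAC}

When the width is not finite, there is no finite alphabet to work with. As in \cite[Section~7]{FMSS}, we use decompositions into ideals instead. We avoid $\pica$ by considering only recursive ascending sequences, about which all the relevant statements are arithmetical. If none of these sequences is homogeneous, we construct an infinite antichain one element at a time.

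An \emph{ideal} of a suborder $Y \subseteq P$ is a non-empty subset of $Y$ that is closed downward in $Y$ and in which any two elements have an upper bound. The next lemma is a form of a theorem of Bonnet \cite{Bonnet}, formalized by Frittaion and Marcone.

\begin{Lemma}\label{lem-ideals}
The following is provable in $\aca$. Let $P$ have no infinite antichain, and let $Y \subseteq P$ be non-empty. Then $Y$ is a finite union of ideals of $Y$, each of which, say $I$, contains an element $q$ with $Y \cap q\ua \subseteq I$.
\end{Lemma}

\begin{proof}
By \cite[Theorem~4.5 and Lemma~3.3]{FM}, $Y$ is a finite union of ideals, none of which is covered by the others. Choose $q \in I$ outside the other ideals. As those are closed downward, they contain nothing above $q$.
\end{proof}

\begin{Theorem}\label{thm-FAC}
The following is provable in $\aca$. Let $(P,<_P)$ be a partial order without infinite antichains, and let $A$ be an ascending sequence in $P$. Then $P$ has a homogeneous ascending sequence that is recursive in $P \oplus {<_P} \oplus A$.
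\end{Theorem}

\begin{proof}
Throughout the proof, ``recursive'' and ``r.e.'' are relative to $P \oplus {<_P} \oplus A$, and such objects are given by indices. Suppose for a contradiction that no recursive ascending sequence is homogeneous.

Call an ascending sequence $B'$ a \emph{successor} of an ascending sequence $B$ if every term of $B$ is below some term of $B'$, and every term of $B'$ is incomparable with all but finitely many terms of $B$. In that case no term of $B'$ is below a term of $B$.

\begin{Claim}[1]
Every recursive ascending sequence $B$ has a recursive successor.
\end{Claim}

\begin{proof}[Proof of Claim]
Let $N = \{p \in P : \exists \ell \, (b_\ell \nleq_P p)\}$. This set is r.e.\ and contains all terms of $B$. No tail of $B$ is homogeneous, so by \eqref{eq-hom} we may choose for each $n$ a $p_n \in N$ that is above $b_n$ and is not below any term of $B$. Apply Lemma~\ref{lem-ideals} to $N$. One of the resulting ideals, $I$, contains $p_n$ for infinitely many $n$, and hence it contains all terms of $B$. As $I$ is directed, we may choose $q \in I$ such that $N \cap q\ua \subseteq I$ and $q$ is above some $p_n$.

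The set $N \cap q\ua = I \cap q\ua$ is r.e., directed, and cofinal in $I$. It has no greatest element, since such an element would be above all terms of $B$ and so outside $N$. Let $B'$ be a recursive ascending sequence that is cofinal in it, by Lemma~\ref{lem-cofinal}. Every term of $B$ is below a term of $B'$. Each term of $B'$ lies in $N$, so it is above only finitely many terms of $B$. It is also above some $p_n$, so it is below no term of $B$. Thus $B'$ is a successor of $B$.
\end{proof}

Call an r.e.\ set $Z \subseteq P$ a \emph{trap} if it has the following two properties.
\begin{enumerate}[(i)]
\item Some recursive ascending sequence is contained in $Z$.
\item If a recursive ascending sequence is contained in $Z$, then each of its recursive successors has a tail contained in $Z$.
\end{enumerate}
The set $P$ is a trap, and being a trap is an arithmetical property of an index.

\begin{Claim}[2]
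For every trap $Z$ there are a $p \in Z$ and a trap $Z' \subseteq Z$ such that $p$ is incomparable with every member of $Z'$.
\end{Claim}

\begin{proof}[Proof of Claim]
We first pass to a connected trap. By (i), (ii), and Claim~1, some element of $Z$ is incomparable with all terms of a tail of a recursive ascending sequence in $Z$. Let $K$ be the component of this element in the incomparability graph on $Z$. Then $K$ is r.e.\ and satisfies (i). It also satisfies (ii). Indeed, if $E$ is a recursive ascending sequence in $K$ and $E'$ is a recursive successor, then almost all terms of $E'$ are in $Z$, and each of these is adjacent to a term of $E$. So $K$ is a trap.

By arithmetical comprehension, form the set
\[
Q = \{x \in K : \text{$x$ is below a term of a recursive ascending sequence contained in $K$}\}.
\]
It is non-empty, is closed downward in $K$, and has no maximal element. By Lemma~\ref{lem-ideals}, there are an ideal $I$ of $Q$ and a $q \in I$ with $Q \cap q\ua \subseteq I$. Note that $I$ is closed downward in $K$.

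We show that $I \neq K$. Otherwise $K = Q$ is r.e., is directed, and has no maximal element. By Lemma~\ref{lem-cofinal}, it then has a cofinal recursive ascending sequence $E$. By Claim~1 and (ii), some term of a successor of $E$ is in $K$. That term is below no term of $E$, which contradicts cofinality.

Since $K$ is connected, there are $x \in I$ and $p \in K \setminus I$ with $x \mid_P p$. Choose $b \in I$ above both $x$ and $q$, and put
\[
Z' = \{z \in K : b \leq_P z \text{ and } z \mid_P p\}.
\]
This set is r.e. We check that $Q \cap b\ua \subseteq Z'$. If $z \in Q \cap b\ua$, then $z \in I$, so $p \nleq_P z$ because $p \notin I$. Also $z \nleq_P p$ because $x \leq_P z$ and $x \nleq_P p$. Thus $z \in Z'$.

It follows that any recursive ascending sequence in $K$ with a term above $b$ has a tail in $Z'$. As $b \in Q$, such a sequence exists, so $Z'$ satisfies (i). If $E$ is a recursive ascending sequence in $Z'$ and $E'$ is a recursive successor, then a tail of $E'$ lies in the trap $K$ and has a term above $b$. So $Z'$ satisfies (ii).
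\end{proof}

Put $Z_0 = P$. Given an index for the trap $Z_n$, take the least pair consisting of an element $p_n$ and an index for a trap $Z_{n+1}$ as in Claim~2. This is a recursion on numbers with an arithmetically defined step, so $\aca$ can carry it out. If $n<n'$, then $p_{n'} \in Z_{n'} \subseteq Z_{n+1}$, and hence $p_n \mid_P p_{n'}$. So $\{p_n : n \in \Nb\}$ is an infinite antichain, a contradiction.
\end{proof}

\begin{Theorem}\label{thm-FACequiv}
The following are equivalent over $\rca$.
\begin{enumerate}[(1)]
\item $\aca$.

\medskip

\item Every infinite partial order without infinite antichains has a $(0,\cof)$-homogeneous chain.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume $\aca$. By Ramsey's theorem for pairs, an infinite partial order without infinite antichains has an ascending or a descending sequence. Reverse the order if necessary, and apply Theorem~\ref{thm-FAC}. The converse follows from Theorem~\ref{thm-known}\ref{it-ACA}.
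\end{proof}

The reversal to $\aca$ uses orders that may have infinite antichains outside the model. For orders that really have none, finding a $(0,\cof)$-homogeneous chain is no harder than solving one instance of $\ads$.

\begin{Corollary}
Let $P$ be an infinite recursive partial order without infinite antichains. There is an infinite recursive chain $L \subseteq P$ such that every ascending or descending sequence in $L$ computes a $(0,\cof)$-homogeneous chain for $P$.
\end{Corollary}

\begin{proof}
For a finite antichain $F$, let $P_F$ be the set of elements that are incomparable with all members of $F$. There is an $F$ such that $P_F$ is infinite and $P_{F \cup \{p\}}$ is finite for every $p \in P_F$, since otherwise we could build an infinite antichain starting from $F = \emptyset$. Each member of the recursive set $P_F$ is incomparable with only finitely many others. So a greedy search yields an infinite recursive chain $L \subseteq P_F$. Now apply Theorem~\ref{thm-FAC} to $P$ or to its reverse.
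\end{proof}

\begin{thebibliography}{99}

\bibitem{ACBJ} P.~A. Abdulla, A.~Collomb-Annichini, A.~Bouajjani, and B.~Jonsson, \emph{Using forward reachability analysis for verification of lossy channel systems}, Formal Methods in System Design \textbf{25} (2004), 39--65.

\bibitem{BFG} M.~Blondin, A.~Finkel, and J.~Goubault-Larrecq, \emph{Forward analysis for WSTS, Part III: Karp--Miller trees}, arXiv:1710.07258.

\bibitem{Bonnet} R.~Bonnet, \emph{On the cardinality of the set of initial intervals of a partially ordered set}, Infinite and Finite Sets (Keszthely, 1973), North-Holland, 1975, 189--198.

\bibitem{CSY} C.~T. Chong, T.~A. Slaman, and Y.~Yang, \emph{The inductive strength of Ramsey's theorem for pairs}, Adv. Math. \textbf{308} (2017), 121--141.

\bibitem{FMSS} M.~Fiori-Carones, A.~Marcone, P.~Shafer, and G.~Sold\`a, \emph{(Extra)ordinary equivalences with the ascending/descending sequence principle}, J. Symb. Log. \textbf{89} (2024), 262--307; arXiv:2107.02531.

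\bibitem{FM} E.~Frittaion and A.~Marcone, \emph{Reverse mathematics and initial intervals}, Ann. Pure Appl. Logic \textbf{165} (2014), 858--879.

\bibitem{GHKNS} J.~Goubault-Larrecq, S.~Halfon, P.~Karandikar, K.~Narayan Kumar, and Ph.~Schnoebelen, \emph{The ideal approach to computing closed subsets in well-quasi-ordering}, arXiv:1904.10703.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1998.

\bibitem{HS} D.~R. Hirschfeldt and R.~A. Shore, \emph{Combinatorial principles weaker than Ramsey's theorem for pairs}, J. Symb. Log. \textbf{72} (2007), 171--206.

\bibitem{Kierstead} H.~A. Kierstead, \emph{An effective version of Dilworth's theorem}, Trans. Amer. Math. Soc. \textbf{268} (1981), 63--77.

\bibitem{KY} A.~P. Kreuzer and K.~Yokoyama, \emph{On principles between $\Sigma_1$- and $\Sigma_2$-induction, and monotone enumerations}, J. Math. Log. \textbf{16} (2016); arXiv:1306.1936.

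\bibitem{LS} J.~Leroux and S.~Schmitz, \emph{Demystifying reachability in vector addition systems}, arXiv:1503.00745.

\bibitem{RS} I.~Rival and B.~Sands, \emph{On the adjacency of vertices to the vertices of an infinite subgraph}, J. London Math. Soc. (2) \textbf{21} (1980), 393--400.

\bibitem{SimpsonHBT} S.~G. Simpson, \emph{Ordinal numbers and the Hilbert basis theorem}, J. Symb. Log. \textbf{53} (1988), 961--974.

\bibitem{SOSOA} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{SY} T.~A. Slaman and K.~Yokoyama, \emph{The strength of Ramsey's theorem for pairs and arbitrarily many colors}, J. Symb. Log. \textbf{83} (2018), 1610--1617.

\bibitem{Sommer} R.~Sommer, \emph{Transfinite induction within Peano arithmetic}, Ann. Pure Appl. Logic \textbf{76} (1995), 231--289.

\end{thebibliography}

\end{document}
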